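\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\title{The $n\times 1$ Converse Problem and Genus Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gamma factors, Gauss sums, converse theorem, Stickelberger's theorem}

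\begin{document}

\begin{abstract}
Let $q>49$ be a prime power. For every odd $n$, and for every $n$ when $q$ is a square, we determine which cuspidal representations of $\GL_n(\BF_q)$ with a given central character have the same $n\times1$ gamma factors up to roots of unity. Each class is one orbit of an explicit elementary abelian $2$-group of Galois conjugations, and within a class the gamma factors agree up to sign. For even $n$ and non-square $q$, the same holds outside an explicit family of $O(n^9q^{n/2+1})$ representations.

It follows that, for non-square $q$, the $n\times1$ Local Converse Theorem holds for all odd $n$ with at most two distinct prime factors. Three prime factors allow a new kind of counterexample, which we exhibit on $\GL_{1305}(\BF_5)$. The results carry over to level zero supercuspidal representations.
\end{abstract}

\maketitle

\section{Motivation}

A converse theorem recovers a representation from its twisted gamma factors. Over a finite field, Nien \cite{Ni14} showed that a cuspidal representation of $\GL_n(\BF_q)$ is determined by its central character and its twists of rank at most $[n/2]$. Nien and Zhang proposed to keep only the twists of rank one, and asked for a canonical, and if possible maximal, set of representations which these twists separate \cite[Question 1.3]{NZ}. For cuspidal representations, the complete form of this problem is the following.

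\begin{ques}\label{ques}
Given a cuspidal representation $\pi$ of $\GL_n(\BF_q)$, which cuspidal representations share its gamma factors $\gamma(\pi\times\eta,\psi)$ for all characters $\eta$ of $\BF_q^\times$?
\end{ques}

Nien and Zhang proved that $\pi$ is the only one when $q$ is prime and $n\le5$, and when $q=2$ and $2^n-1$ is prime. They conjectured the same for every prime $n$, and found counterexamples for $q=3$ and even $n$. In an appendix to their paper, Yun used Kloosterman sheaves to prove uniqueness for $n<\frac{q-1}{2\sqrt q}+1$. More recently, Adrian, Diamond, Kramer and Tam \cite{ADKT} gave a test for the equality of two Gauss sums in terms of $p$-adic digits, and proved uniqueness when $q$ and $(q^n-1)/(q-1)$ are both prime.

Each of these uniqueness results either bounds $n$ in terms of $q$, or needs a special factorization of $q^n-1$. In this paper we remove both restrictions. Uniqueness can then fail, and our aim is to describe the failure exactly.

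\section{Introduction}

Throughout, $q=p^f$, $m=q-1$ and $n\ge2$. For a positive integer $A$ and a prime $\ell$, we write $A_\ell$ for the largest power of $\ell$ dividing $A$. Put
$$\CE=\{2,3,4,5,7,8,9,13,16,25,49\}.$$
Our standing hypothesis is
\begin{equation}\label{H}
q\notin\CE,\qquad\text{or}\qquad q\ge5\ \text{ and }\ \gcd(n,q-1)=1.
\end{equation}

By Green \cite{Gr}, the cuspidal representations $\pi_\theta$ of $\GL_n(\BF_q)$ are indexed by the {\bf regular} characters $\theta$ of $\BF_{q^n}^\times$, those with $n$ distinct conjugates $\theta^{q^j}$, up to conjugacy. The central character of $\pi_\theta$ is $\theta|_{\BF_q^\times}$.

Let $M$ be the least common multiple of $m$ and the order of $\theta$, and write
$$U=(\BZ/M)^\times=\prod_\ell U_\ell,\qquad U_\ell=(\BZ/M_\ell)^\times .$$
We regard each $U_\ell$ as a subgroup of $U$. The subgroup $\gen q$ of $U$ has order $n$. Let
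$$\Sigma=\{\ell:\ \ell \text{ divides } M/m\},\qquad \Sigma'=\{\ell\in\Sigma:\ m_\ell\le2\}.$$
For odd $\ell$ let $\eps_\ell$ be the Legendre symbol modulo $\ell$, and let $\eps_2$ be the nontrivial character modulo $4$. For a set $S$ of primes put $\eps_S=\prod_{\ell\in S}\eps_\ell$ and $U_S=\prod_{\ell\in S}U_\ell$.

\begin{defn}\label{def}
A prime $\ell\in\Sigma'$ is a {\bf genus prime} of $\theta$ if $U_\ell\cap\gen q$ is the kernel of $\eps_\ell$ on $U_\ell$. An odd prime $\ell\in\Sigma'$ is {\bf thin} if $\gen q$ contains all fourth powers in $U_\ell$.

We call $\theta$ {\bf exceptional} if $\eps_\ell(q)=-1$ for some $\ell\in\Sigma'$, and every odd prime in $\Sigma'$ modulo which $q$ has even order is thin.
\end{defn}

If $n$ is odd or $q$ is a square, then $q$ is a square in $U$, so \emph{no character is exceptional}. In the remaining case, exceptional characters account for $O(n^9q^{n/2+1})$ of the roughly $q^n/n$ cuspidal representations (Proposition \ref{count}).

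Let $Q$ be the set of genus primes. For $\ell\in Q$ choose $h_\ell\in U_\ell$ with $\eps_\ell(h_\ell)=-1$, and put $h_T=\prod_{\ell\in T}h_\ell$ for $T\subset Q$. We identify a Dirichlet character with the primitive character inducing it, so that $\chi(\ell)=0$ exactly when $\chi$ is ramified at $\ell$. Define
\begin{align*}
X(\theta)&=\{\chi\in\wh U:\ \chi(-1)=-1,\ \chi(p)=1,\ \chi(\ell)\ne1\text{ for all }\ell\in\Sigma\},\\
\CT(\theta)&=\{T\subset Q:\ \chi(h_T)=1\text{ for all }\chi\in X(\theta)\}.
\end{align*}
Then $\CT(\theta)$ is a group under symmetric difference, and depends only on $q$ and $M$. Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{H}. Let $\pi=\pi_\theta$ with $\theta$ not exceptional, and let $\pi'$ be any cuspidal representation of $\GL_n(\BF_q)$ with the same central character. The following are equivalent.
\begin{enumerate}
\item $\gamma(\pi'\times\eta,\psi)/\gamma(\pi\times\eta,\psi)$ is a root of unity for every $\eta$.
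\item $\gamma(\pi'\times\eta,\psi)=\pm\gamma(\pi\times\eta,\psi)$ for every $\eta$.
\item $\pi'\cong\pi_{\theta^{h_T}}$ for some $T\in\CT(\theta)$.
\end{enumerate}
The set $T$ in (3) is unique and has even cardinality.
\end{thm}

The group $\CT(\theta)$ can be read off from Legendre symbols. Let $M^\flat=\prod_{\ell\notin Q}M_\ell$. Call $\ell\in Q$ {\bf tied} if $\ell\equiv\delta p^j\pmod{M^\flat}$ for some $\delta=\pm1$ and $j\ge0$. Fix such a pair for each tied $\ell$, and put
$$s_\ell(S)=\delta\,\eps_S(\delta p^j\ell)\qquad\text{for }S\subset Q\setminus\{\ell\}.$$
Call $S\subset Q$ {\bf admissible} if $s_\ell(S)=-1$ for every tied $\ell\in Q\setminus S$. We say that $\pi$ has {\bf no self-twist} if $\pi\otimes(\eta\circ\det)\not\cong\pi$ for all $\eta\neq1$.

\begin{thm}\label{legendre}
In the situation of Theorem \ref{main}, suppose that $\pi$ has no self-twist. Then
$$\CT(\theta)=\{T\subset Q:\ |S\cap T|\text{ is even for every admissible }S\}.$$
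\end{thm}

Let $\Omega$ be the set of $\pi_\theta$ with $\theta$ not exceptional and $\CT(\theta)=\{\emptyset\}$. Every member of $\Omega$ is determined, among all cuspidal representations, by its central character and its $n\times1$ gamma factors. If $n$ is odd or $q$ is a square, then $\Omega$ is exactly the set of cuspidal representations determined by their central character and the squares of these gamma factors.

\begin{cor}\label{cor}
Assume \eqref{H}. A cuspidal representation $\pi$ of $\GL_n(\BF_q)$ lies in $\Omega$ in each of the following cases.
\begin{enumerate}
\item $n$ is a prime power, and $n$ is odd or $q$ is a square.
\item $n$ is odd with at most two distinct prime factors, and $q$ is not a square.
\item $n<(q-4)^2/16$, $\pi$ has no self-twist, and $n$ is odd or $q$ is a square.
\end{enumerate}
\end{cor}

Over a prime field the gamma factors determine the central character \cite[Lemma 4.4]{NZ}. So part (1), together with the known cases $n\le3$, contains \cite[Conjecture 2.6]{NZ} for all primes $q\geq5$. The number two in part (2) cannot be increased.

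\begin{thm}\label{counter}
There are four pairwise non-isomorphic cuspidal representations of $\GL_{1305}(\BF_5)$ with trivial central character and equal $n\times1$ gamma factors. Assuming the Riemann hypothesis for Dedekind zeta functions, the same happens on $\GL_n(\BF_p)$ for infinitely many odd $n$, for each prime $p\ge5$.
\end{thm}

Three parts of Question \ref{ques} are not settled here. We do not classify coincidences between exceptional characters, for which Theorem \ref{main} is false (Example \ref{ex31}). We do not treat the pairs $(n,q)$ with $q\in\CE$ that fail \eqref{H}. Finally, we do not prove that the signs in Theorem \ref{main}(2) are always $+1$. In any given case they are computed by the digit congruences in \cite[\S2]{ADKT}.

The proof starts by expanding Stickelberger's valuations in odd Dirichlet characters. This device is classical; see Koblitz and Rohrlich \cite{KR}. The conditions defining $X(\theta)$ are those in Aoki's criterion for a Gauss sum to be pure \cite{Ao}; see also \cite{Mom}. The difficulty is that Euler factors can remove many characters when $M$ has many prime factors. We show that enough characters survive, uniformly in $M$, by correcting an arbitrary character with Legendre symbols until it ramifies wherever necessary (Lemma \ref{key}). The dependence on $\eta$ is a tensor product over the primes dividing $q-1$, and this lets us compare two representations one prime at a time.

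\section{Gamma factors and Dirichlet characters}

\subsection{Gamma factors over finite fields}

Changing $\psi$ multiplies $\gamma(\pi\times\eta,\psi)$ by a root of unity which depends on $\pi$ only through its central character. So we take $\psi(z)=\zeta_p^{\Tr_{\BF_q/\BF_p}(z)}$.

Let $\omega$ be the Teichm\"uller character of $\BF_{q^n}^\times$ at a fixed prime $\mathfrak P$ above $p$. Put
$$\Gamma=\tfrac1{q^n-1}\BZ/\BZ,\qquad K=\tfrac1m\BZ/\BZ,$$
and for $x\in\Gamma$ put
$$\theta_x=\omega^{(q^n-1)x},\qquad g(x)=-\sum_{z\in\BF_{q^n}^\times}\theta_x^{-1}(z)\,\psi(\Tr_{\BF_{q^n}/\BF_q}z).$$
We write $x_\ell$ and $K_\ell$ for $\ell$-primary components. The characters $\eta\circ\Nr$ are the $\theta_k$ with $k\in K$. The characters $\theta_a$ and $\theta_b$ agree on $\BF_q^\times$ if and only if
\begin{equation}\label{central}
\kappa a=\kappa b,\qquad\text{where }\kappa=(q^n-1)/(q-1).
\end{equation}
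If $\theta_a$ is regular and $\theta_k=\eta\circ\Nr$, then by Nien's formula (\cite{Ni17}, \cite[Theorem 3.7]{NZ}),
\begin{equation}\label{nien}
\gamma(\pi_{\theta_a}\times\eta,\psi)=-\bigl(-q^{-1}\eta(-1)\bigr)^{n-1}g(a+k).
\end{equation}
For regular $\theta_a$ and $\theta_b$, we write $a\sim b$ if $g(b+k)/g(a+k)$ is a root of unity for all $k\in K$. We write $M(a)$, $\Sigma(a)$, $X(a)$ for the data attached to $\theta_a$.

For $t$ prime to $q^n-1$, let $\sigma_t$ fix $\zeta_p$ and raise the $(q^n-1)$-th roots of unity to the power $t$. We use the standard identities
\begin{equation}\label{basic}
\sigma_tg(x)=g(tx),\quad g(px)=g(x),\quad g(x)g(-x)=\theta_x(-1)q^n\ \ (x\ne0),
\end{equation}
and the Hasse--Davenport product relation for an odd prime $\ell\mid q^n-1$,
\begin{equation}\label{HD}
\prod_{j=0}^{\ell-1}g(x+j/\ell)=\theta_x(\ell)^\ell\,g(\ell x)\,q^{n(\ell-1)/2}.
\end{equation}
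See \cite[Chapters 1 and 11]{BEW}.

\begin{lem}\label{sign}
Let $x\in\frac1M\BZ/\BZ$, and let $h\in U$ satisfy $h\equiv1\pmod m$ and $h^2\in\gen q$. If $\rho=g(hx)/g(x)$ is a root of unity, then $\rho=\pm1$.
\end{lem}

\begin{proof}
The number $\rho$ lies in $\BQ(\mu_{Mp})$ and is fixed by $\sigma_p$, so it lies in $\pm\mu_{p(p-1)}$. Hence $\sigma_h\rho=\rho$, and $\rho^2=\rho\cdot\sigma_h\rho=g(h^2x)/g(x)=1$.
\end{proof}

\subsection{Stickelberger's theorem and Bernoulli numbers}

Let $\chi$ be a Dirichlet character of conductor $c$. For $x=u/N\in\Gamma$ in lowest terms, put $w_\chi(x)=0$ if $c\nmid N$, and otherwise
$$w_\chi(x)=\frac{\chi(u)}{\varphi(N)}\prod_{\ell\mid N}\bigl(1-\overline\chi(\ell)\bigr).$$

\begin{prop}\label{fourier}
We have $a\sim b$ if and only if $w_\chi(a+k)=w_\chi(b+k)$ for all $k\in K$ and all odd $\chi$ with $\chi(p)=1$.
\end{prop}

\begin{proof}
By regularity, $a+k$ and $b+k$ are nonzero. For $x\neq0$, the number $g(x)$ is a unit away from $p$, and all its conjugates have absolute value $q^{n/2}$. Stickelberger's theorem \cite[\S11.2]{BEW} says that its valuation at $\mathfrak P$, normalized so that $p$ has valuation one, is $\sum_{i=0}^{fn-1}\{p^ix\}$, where $\{\cdot\}$ is the fractional part. The $\sigma_t$ permute the primes above $p$ transitively. So, by Kronecker's theorem, $g(x)/g(y)$ is a root of unity for nonzero $x,y$ exactly when $F_x=F_y$, where
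$$F_x(t)=\sum_{i=0}^{fn-1}\Bigl(\{tp^ix\}-\frac12\Bigr),\qquad t\in(\BZ/(q^n-1))^\times .$$
The function $F_x$ is odd and invariant under multiplication by $p$. If $\chi$ is odd and $\chi(p)=1$, the mean value of $F_x\overline\chi$ is $fn\,B_{1,\overline\chi}\,w_\chi(x)$. Indeed it vanishes unless $c\mid N$, and in that case
$$\sum_{t\in(\BZ/N)^\times}\overline\chi(t)\Bigl(\Bigl\{\frac tN\Bigr\}-\frac12\Bigr)=B_{1,\overline\chi}\prod_{\ell\mid N}\bigl(1-\overline\chi(\ell)\bigr).$$
Finally $B_{1,\overline\chi}=-L(0,\overline\chi)\neq0$ for odd $\chi$ \cite[Chapter 4]{Wa}.
\end{proof}

Write $\chi=\chi_\ell\chi^{(\ell)}$, where $\chi_\ell$ has conductor $c_\ell$ and $\chi^{(\ell)}$ is unramified at $\ell$. By the Chinese remainder theorem,
\begin{equation}\label{product}
w_\chi(x)=\prod_\ell w_{\chi,\ell}(x_\ell),
\end{equation}
with the following local factors. If $x_\ell$ has order less than $c_\ell$, then $w_{\chi,\ell}(x_\ell)=0$. If $c_\ell=1$, then $w_{\chi,\ell}(0)=1$. In all other cases
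\begin{equation}\label{local}
w_{\chi,\ell}(u/\ell^e)=\chi_\ell(u)\,\chi^{(\ell)}(\ell)^e\,\frac{1-\overline\chi(\ell)}{\varphi(\ell^e)}\qquad(\ell\nmid u).
\end{equation}

\begin{lem}\label{tensor}
\begin{enumerate}
\item An odd $\chi$ with $\chi(p)=1$ lies in $X(a)$ if and only if $w_\chi(a+k)\ne0$ for some $k\in K$.
\item If $a\sim b$, then $X(a)=X(b)$. For $\chi$ in this set and every $\ell$, the functions $w_{\chi,\ell}(a_\ell+\cdot)$ and $w_{\chi,\ell}(b_\ell+\cdot)$ on $K_\ell$ are nonzero and proportional.
\item If $a\sim b$ and some $\chi\in X(a)$ ramifies at $\ell\in\Sigma(a)$, then $\ell\in\Sigma(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell\in\Sigma(a)$, every element of $a_\ell+K_\ell$ has order $M_\ell$. Otherwise $a_\ell+K_\ell=K_\ell$, a cyclic group of order $M_\ell$. Now (1) follows from \eqref{product}, and (2) follows from Proposition \ref{fourier} and \eqref{product}. In (3), the function $w_{\chi,\ell}(a_\ell+\cdot)$ has no zero. If $b_\ell$ were in $K_\ell$, then $w_{\chi,\ell}(b_\ell+\cdot)$ would vanish at $-b_\ell$.
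\end{proof}

\section{Main results}

We assume \eqref{H} in this section. Let $V$ be the kernel of $U\to(\BZ/m)^\times$, and put $H=V/\gen q$. Then $V=\prod_{\ell\in\Sigma}V_\ell$ with $V_\ell\subset U_\ell$, and $V_\ell=U_\ell$ for $\ell\in\Sigma'$. For $\xi\in\wh H$ we write $\xi_\ell$ for its restriction to $V_\ell$. We will construct elements of $X(\theta)$ first on $V$, and then extend them to $U$.

\subsection{Characters modulo $q-1$}

Let $C$ be the subgroup of $(\BZ/m)^\times$ generated by $-1$ and $p$. Since $q\ge5$, we have $p^j+1<m$ for $0\le j<f$. Hence $C=\gen{-1}\times\gen p$ has order $2f$.

\begin{lem}\label{modm}
Let $q\notin\CE$. Every character of $C$ is the restriction of
\begin{enumerate}
\item a character modulo $m$ which ramifies at every $\ell$ with $m_\ell>2$;
\item if $4\mid m$, a character modulo $m/2$ which ramifies at every odd $\ell\mid m$.
\end{enumerate}
\end{lem}

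\begin{proof}
We prove both parts together. Call a local component \emph{allowed} if it meets the requirement of the part in question. It suffices to obtain all of $\wh C$ from allowed components at some of the primes dividing $m$, since the others can be fixed arbitrarily.

Suppose that $d\mid m$, $\gcd(d,m/d)=1$ and $d\nmid12$. Then $d$ is divisible by $8$ or by an odd prime power which is at least $5$. In either case there are allowed characters modulo $d$ of both parities. So we are done if the primes not dividing such a $d$ give all characters of $C$ but one.

\underline{Case $f=1$.} Here $C=\{\pm1\}$ and $m\nmid12$.

\underline{Case $f\ge3$ odd.} By Zsigmondy's theorem \cite{Zs}, there is a prime $\ell$ modulo which $p$ has order $f$. Then $C$ embeds in $(\BZ/m_\ell)^\times$. So the nontrivial characters modulo $m_\ell$ give every nontrivial character of $C$, and they also give the trivial one unless $m_\ell=2f+1$. Taking $d=m/m_\ell$, we are done unless $p^f-1$ divides $12(2f+1)$. This happens only for $q=8$.

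In the remaining cases write $q=r^2$.

\underline{Case $f$ even, not a power of $2$.} There are odd primes $\ell,\ell'$ such that $p$ has order $f$ modulo $m_\ell$ and order $f/2$ modulo $m_{\ell'}$. This is again Zsigmondy's theorem, with $m_3=9$ supplying the order $6$ when $q=2^6$ or $2^{12}$. The kernel of $C\to(\BZ/m_\ell)^\times$ is $\{1,-r\}$. The kernel for $\ell'$ is a $2$-group not containing $-r$. Thus the two groups of characters of $C$ coming from $\ell$ and $\ell'$ generate $\wh C$, and both contain all characters of odd order. Every character of $C$ is therefore a product of one from each group in at least three ways. In one of these, both factors are nontrivial.

\underline{Case $p=2$, $f$ a power of $2$.} Here $f\ge8$. A prime $\ell\mid r+1$ satisfies $\ell\equiv1\pmod 8$, so $\eps_\ell$ is trivial on $C$. Hence the nontrivial characters modulo $m_\ell$ give all characters of $C/\{1,-r\}$. Now use characters of both parities modulo $m_5$, noting that $5\mid r-1$ and $-r\equiv-1\pmod{m_5}$.

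\underline{Case $p$ odd, $f\geq2$ a power of $2$.} Here $r\ge9$. Choose $\delta=\pm1$ with $r\equiv\delta\pmod4$, and put $d=(r+\delta)/2$. Then $d\ge5$ is odd and prime to $m/d$. None of the involutions $-1,r,-r$ of the $2$-group $C$ is trivial modulo $m_2$. So $C$ embeds in $(\BZ/m_2)^\times$, and (1) follows. The kernel of $C$ modulo $m_2/2$ is $\{1,\delta r\}$, and $\delta r\equiv-1\pmod d$. This gives (2).
\end{proof}

\begin{lem}\label{extend}
Every $\xi\in\wh H$ extends to an odd character $\chi$ of $U$ with $\chi(p)=1$ which ramifies at every prime in $\Sigma\setminus\Sigma'$. If $q\notin\CE$, $4\mid m$ and $2\notin\Sigma$, we may also require its conductor to divide $M/2$.
\end{lem}

\begin{proof}
Extend each $\xi_\ell$ to $U_\ell$, taking the trivial extension when $\xi_\ell=1$, and let $\chi_0$ be the product. The intersection of $\gen{-1,p}$ with $V$ is $\gen q$. So $\delta p^j\mapsto\delta\,\overline{\chi}_0(\delta p^j)$ is a well-defined character of $C$. If $\mu$ is any extension of it to $(\BZ/m)^\times$, then $\chi=\chi_0\mu$ extends $\xi$, is odd, and is trivial on $p$.

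If $q\notin\CE$, choose $\mu$ by Lemma \ref{modm}. For $\ell\in\Sigma\setminus\Sigma'$, either $\xi_\ell\ne1$ or $\chi_\ell=\mu_\ell\neq1$, so $\chi$ ramifies at $\ell$. If $\gcd(n,m)=1$, then $\Sigma=\Sigma'$, because for $\ell\in\Sigma$ dividing $m$ the order of $q$ modulo $M_\ell$ is divisible by $\ell$. Any $\mu$ will then do.
\end{proof}

\subsection{Characters with prescribed ramification}\label{sec:key}

Let $\theta$ be non-exceptional. One of two cases occurs.

\underline{Case A.} We have $\eps_\ell(q)=1$ for all $\ell\in\Sigma'$. Put $\Sigma''=\Sigma'$ and $\lambda=1$.

\underline{Case B.} Otherwise, there is an odd prime $\ell_0\in\Sigma'$ which is not thin and modulo which $q$ has even order. Put $\Sigma''=\Sigma'\setminus\{\ell_0\}$. Fix a character $\lambda$ of $U_{\ell_0}$ of $2$-power order with $\lambda(q)=-1$, taking $\lambda=\eps_{\ell_0}$ if $\eps_{\ell_0}(q)=-1$.

In both cases $Q\subset\Sigma''$. For $Y\subset\Sigma''$ define $e_Y\in\wh H$ by
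$$e_Y=\eps_Y\ \text{ if }\eps_Y(q)=1,\qquad e_Y=\eps_Y\lambda\ \text{ if }\eps_Y(q)=-1 .$$
The characters $e_{\{\ell\}}$ with $\ell\in Q$ show that the $h_T$ are distinct in $H$. They form the image of $U_Q$.

For $\ell\in\Sigma\setminus\Sigma'$, the element $y_\ell=1+M/\ell$ lies in $V_\ell$ and has order $\ell$. Every $e_Y$ is trivial on it, so
\begin{equation}\label{y}
y_\ell\in U_Q\gen q\quad\Longrightarrow\quad y_\ell\in\gen q .
\end{equation}
Moreover $\theta^{y_\ell}/\theta$ has order $\ell$, which divides $m$. So if $\pi_\theta$ has no self-twist, then
\begin{equation}\label{star}
y_\ell\notin\gen q\quad\text{for all }\ell\in\Sigma\setminus\Sigma'.
\end{equation}

For $S\subset Q$ let
$$\Xi_S=\{\xi\in\wh H:\ \xi|_{U_Q}=\eps_S,\ \ \xi_\ell\ne1\text{ for all }\ell\in\Sigma'\setminus Q\}.$$

\begin{lem}\label{key}
\begin{enumerate}
\item $\Xi_S$ is not empty. In Case B with $\lambda^4=1$, it contains some $\xi$ with $\xi_{\ell_0}^4\ne1$.
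\item If $t\in V$ and $\xi(t)$ is independent of $\xi\in\Xi_S$, then $t\in U_Q\gen q$.
\item If \eqref{star} holds, some $\xi\in\Xi_S$ has $\xi_\ell\ne1$ for all $\ell\in\Sigma\setminus\Sigma'$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\CD=\wh H$ in Case A, and $\CD=\{\xi:\xi_{\ell_0}\notin\{1,\lambda^{-1}\}\}$ in Case B. We claim that
\begin{equation}\label{half}
|\CD|>\tfrac12|\wh H|.
\end{equation}
In Case B, the image of $U_{\ell_0}$ in $H$ is cyclic of some order $i\nmid4$, and $\xi_{\ell_0}$ takes $i$ values equally often. At most two values are excluded. If $i=3$ only one is, since $\lambda$ has even order. This proves \eqref{half}.

For $\xi\in\CD$ write $\xi|_{U_Q}=\eps_{S(\xi)}$ with $S(\xi)\subset Q$, and put
$$Y(\xi)=\{\ell\in\Sigma''\setminus Q:\xi_\ell=1\}\ \cup\ \bigl(S(\xi)\,\triangle\,S\bigr),\qquad \xi^*=\xi\,e_{Y(\xi)} .$$
Then $\xi^*\in\Xi_S$. If $\lambda^4=1$, any $\xi$ with $\xi_{\ell_0}^4\ne1$ lies in $\CD$, and $\xi^*$ keeps this property. Such $\xi$ exist in Case B because $i\nmid4$. This proves (1).

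Let $t$ be as in (2). We first show that $\lambda(t)^2=1$. This is clear if $\lambda^2=1$. If $\lambda$ has order $4$, take $\xi\in\Xi_S$ with $\xi_{\ell_0}^4\neq1$; then $\xi\lambda^2\in\Xi_S$. If $\lambda$ has larger order, then $\lambda^2\neq\lambda^{-2}$, so for any $\xi\in\Xi_S$ one of $\xi\lambda^{\pm2}$ lies in $\Xi_S$. In each case $\lambda(t)^2=1$. Consequently
$$e_Y(t)=\prod_{\ell\in Y}e_{\{\ell\}}(t),\qquad e_{\{\ell\}}(t)=\pm1 .$$

Let $\ell\in\Sigma''\setminus Q$. The group $U_\ell\cap\gen q$ is killed by $e_{\{\ell\}}$, so it is contained in the kernel of $\eps_\ell$, and the inclusion is strict. Thus the $\xi$ with $\xi_\ell\in\{1,\eps_\ell\}$ form a proper subgroup of $\wh H$. By \eqref{half}, some $\xi\in\CD$ lies outside it. Both $\xi e_{Y(\xi)}$ and $\xi e_{Y(\xi)\cup\{\ell\}}$ are then in $\Xi_S$, whence $e_{\{\ell\}}(t)=1$.

Put $T=\{\ell\in Q:e_{\{\ell\}}(t)=-1\}$. For every $\xi\in\CD$ we now have
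$$\xi^*(t)=\xi(t)\,e_{S(\xi)}(t)\,e_S(t)=\xi(th_T)\,e_S(t).$$
So $\xi(th_T)$ is constant on more than half of $\wh H$. Hence $th_T$ is trivial in $H$, which proves (2).

For (3), it suffices to find $\xi\in\CD$ which is nontrivial on every $y_\ell$, since $\xi^*(y_\ell)=\xi(y_\ell)$. The $y_\ell$ have distinct prime orders in $H$, so we may choose the primary components of $\xi$ separately. This settles Case A. In Case B choose a prime $r$ with $i_r\nmid4$. By the count used for \eqref{half}, more than half of the characters of $r$-power order lie in $\CD$. If $r\in\Sigma\setminus\Sigma'$, at least half of them are nontrivial on $y_r$. Choose the $r$-primary component of $\xi$ to meet these conditions. Then $\xi\in\CD$ whatever its other components are.
\end{proof}

Combining Lemmas \ref{extend} and \ref{key}, we obtain the following.
\begin{equation}\label{supply}
\text{Each $\xi\in\Xi_Q$ extends to some $\chi\in X(\theta)$ ramified at every prime of $\Sigma$.}
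\end{equation}

\subsection{Proof of Theorem \ref{main}}

Write $\theta=\theta_a$ and $\pi'=\pi_{\theta_b}$. The set $T$ is unique because the $h_T$ are distinct in $H$. A character $\chi$ as in \eqref{supply} has $\chi(h_T)=(-1)^{|T|}$, so the members of $\CT(\theta)$ have even cardinality.

For $t\in V$, $k\in K$ and $\chi\in\wh U$, we have $ta+k=t(a+k)$, and therefore
\begin{equation}\label{equiv}
w_\chi(ta+k)=\chi(t)\,w_\chi(a+k).
\end{equation}
If $T\in\CT(\theta)$, then $h_Ta\sim a$ by Lemma \ref{tensor}(1) and Proposition \ref{fourier}. By Lemma \ref{sign} and \eqref{nien}, (3) implies (2). Clearly (2) implies (1). We now assume $a\sim b$ and \eqref{central}, and prove (3).

\medskip
\underline{Step 1: $\Sigma(a)=\Sigma(b)$.}
By \eqref{supply} and Lemma \ref{tensor}(3), we have $\Sigma(a)\subset\Sigma(b)$. For the other inclusion, note that $\theta_b$ is not assumed to be non-exceptional. By Lemmas \ref{extend} and \ref{tensor}(3), it is enough to find a character of $V(b)$ which is trivial on $q$ and nontrivial at every prime of $\Sigma'(b)$. If $n$ is odd, take $\eps_{\Sigma'(b)}$.

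If $n$ is even, choose $\ell_1\in\Sigma(a)$ such that $q$ has even order modulo $M(a)_{\ell_1}$, taking $\ell_1=\ell_0$ in Case B. Since $\ell_1\in\Sigma(b)$, the order of $q$ modulo $M(b)_{\ell_1}$ is also even. Let $\lambda'$ be a character of $V(b)_{\ell_1}$ with $\lambda'(q)=-1$, and put $Y=\Sigma'(b)\setminus\{\ell_1\}$.
\begin{itemize}
\item If $\ell_1=2$, we are in Case A. So $q\equiv1\pmod4$ and $2\notin\Sigma'(b)$. One of $\eps_Y$ and $\eps_Y\lambda'$ works.
\item If $\ell_1$ is odd and $\eps_{\ell_1}(q)=1$, one of $\eps_Y\eps_{\ell_1}$ and $\eps_Y\lambda'$ works.
\item Otherwise we are in Case B with $\lambda=\eps_{\ell_0}$. By Lemma \ref{key}(1) and \eqref{supply}, some $\chi\in X(a)=X(b)$ has $\chi_{\ell_0}^4\ne1$. Multiply $\chi|_{V(b)}$ by $\eps_\ell$ for each $\ell\in Y$ at which $\chi$ is unramified. Then multiply by $\eps_{\ell_0}$ if this is needed to make the value at $q$ equal to $1$.
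\end{itemize}
From now on we write $\Sigma$ for the common set.

\medskip
\underline{Step 2: $a_\ell=b_\ell$ for $\ell\notin\Sigma$.}
Both elements lie in $K_\ell$. If $\gcd(n,m)=1$, the claim follows from \eqref{central}, as $\kappa\equiv n\pmod m$.

So let $q\notin\CE$, and suppose that $a_\ell\ne b_\ell$. Take $\chi$ as in \eqref{supply}, and let $\ell^r$ be the conductor of $\chi_\ell$. If $\ell=2$, we may assume $2^r<m_2$: this is automatic for $m_2=2$, and otherwise follows from Lemma \ref{extend}. Let $W$ be the restriction of $w_{\chi,\ell}$ to $K_\ell$. By Lemma \ref{tensor}(2), $W$ is a nonzero eigenfunction of translation by $b_\ell-a_\ell$. Hence
$$W(x+1/\ell)=\alpha W(x)\quad\text{for all }x\in K_\ell,\qquad\text{with }\alpha^\ell=1 .$$
We compare this with \eqref{local}.
\begin{itemize}
\item If $r=0$, then $W(0)=1$ and $W(\pm1/\ell)=(\chi(\ell)-1)/(\ell-1)$. So $\alpha=\alpha^{-1}$ and $\chi(\ell)=1+\alpha(\ell-1)$. As $|\chi(\ell)|=1$, we get $\ell=3$ and $\alpha=-1$, contrary to $\alpha^\ell=1$.
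\item If $r=1$, then $W(0)=0$ and $W(1/\ell)\ne0$, which is impossible.
\item If $r\ge2$, the elements of order $\ell^r$ give $\alpha=\chi_\ell(1+\ell^{r-1}u)$ for all $u$ prime to $\ell$. The right side is a nontrivial additive character of $u$ modulo $\ell$, so $\ell=2$ and $\alpha=-1$. But $K_2$ contains an element of order $2^{r+1}$, which gives $\alpha=1$.
\end{itemize}
This proves the claim.

\medskip
\underline{Step 3: $M(a)=M(b)$.}
Take $\chi$ as in \eqref{supply}, and $k$ with $w_\chi(a+k)\ne0$. Compare absolute values in $w_\chi(a+k)=w_\chi(b+k)$. The factors outside $\Sigma$ agree by Step 2, so
$$\prod_{\ell\in\Sigma}\varphi(M(a)_\ell)=\prod_{\ell\in\Sigma}\varphi(M(b)_\ell).$$
Cancelling $\prod_{\ell\in\Sigma}(1-1/\ell)$ proves the claim. Hence $b=ta$ for some $t\in U_\Sigma$.

\medskip
\underline{Step 4: $t\in V$.}
We must show that $t\equiv1\pmod{m_\ell}$ for $\ell\in\Sigma\setminus\Sigma'$. Since $m_\ell>2$, the order of $q$ modulo $M_\ell$ is $M_\ell/m_\ell$, and $\kappa_\ell=n_\ell$.

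Suppose first that $y_\ell\in\gen q$. Then $q^{n/\ell}$ generates $\gen{y_\ell}$, so it is nontrivial modulo $M_\ell$. Thus $n_\ell=M_\ell/m_\ell$, and $\kappa a_\ell$ has order $m_\ell$. By \eqref{central}, $t$ fixes $\kappa a_\ell$, as required.

Suppose next that $y_\ell\notin\gen q$. By \eqref{y}, Lemma \ref{key}(2) and \eqref{supply}, some $\chi\in X(a)$ has $\chi(y_\ell)\ne1$. Apply Lemma \ref{tensor}(2) at $0$ and at $zb_\ell=zta_\ell\in K_\ell$, where $z$ is a multiple of $M_\ell/m_\ell$. We obtain
$$\chi_\ell(1+tz)=\chi_\ell(1+z).$$
If $t-1$ were exactly divisible by $\ell^j<m_\ell$, we could take $z=M_\ell/\ell^{j+1}$. Then $(1+tz)/(1+z)$ would generate $\gen{y_\ell}$ in $U_\ell$, a contradiction.

\medskip
\underline{Step 5: conclusion.}
By \eqref{equiv} and Lemma \ref{tensor}(1), we have $\chi(t)=1$ for all $\chi\in X(a)$. By \eqref{supply}, $\xi(t)=1$ for all $\xi\in\Xi_Q$. Lemma \ref{key}(2) gives $t\in h_T\gen q$ for some $T\subset Q$, and then $T\in\CT(\theta)$. \qed

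\begin{rmk}
If $q\notin\CE$ and $\pi$ has no self-twist, the proof does not use \eqref{central}, so the hypothesis on central characters can be dropped. In general it is needed. For $q=32$, $n=31$ and $\theta$ of order $31^2$, every twist of $\theta$ is conjugate to $\theta$, and likewise for $\theta^2$. By \eqref{basic}, the non-isomorphic representations $\pi_\theta$ and $\pi_{\theta^2}$ have equal $n\times1$ gamma factors.
\end{rmk}

\subsection{Legendre symbols and the group $\CT(\theta)$}

\begin{proof}[Proof of Theorem \ref{legendre}]
We use the absence of self-twists only through \eqref{star}. Let $\chi\in\wh U$ be odd, with $\chi(p)=1$ and $\chi|_{U_Q}=\eps_S$. Then $\chi\eps_S$ is a character modulo $M^\flat$. It follows that
\begin{equation}\label{tiedvalue}
\chi(h_T)=(-1)^{|S\cap T|},\qquad \chi(\ell)=s_\ell(S)\ \text{ for tied }\ell\in Q\setminus S .
\end{equation}
In particular $S$ is admissible whenever $\chi\in X(\theta)$. This proves that the right side of the theorem is contained in $\CT(\theta)$.

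Conversely, suppose that $|S\cap T|$ is odd for some admissible $S$. We must show that $T\notin\CT(\theta)$, and we may assume that $|T|$ is even. Call $Y\subset Q$ \emph{good} if $Q\setminus Y$ is admissible and $|Y\cap T|$ is odd. By assumption a good set exists. We claim that there is a good set containing at most one untied prime.

Form a directed graph on $Q$, with an edge $\ell\to\ell'$ when $\ell$ is tied, $\ell'\ne\ell$, and $s_\ell(\{\ell'\})=-s_\ell(\emptyset)$. Thus adding $\ell'$ to $S$ changes $s_\ell(S)$ exactly when $\ell\to\ell'$. Let $R$ be the set of vertices reachable from $T$, including $T$ itself. If all primes in $R$ are tied and $Y$ is good, then $Y\cap R$ is good, because no edge leaves $R$.

Otherwise, take a shortest path $\ell_1\to\dots\to\ell_d$ from $T$ to an untied prime. Only $\ell_1$ lies in $T$, only $\ell_d$ is untied, and there is no edge $\ell_i\to\ell_j$ with $j\ge i+2$. Put $Y_i=\{\ell_1,\dots,\ell_i\}$. Let $i$ be least such that $i=d$ or $s_{\ell_i}(Q\setminus Y_i)=-1$. For $j<i$ we have
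$$s_{\ell_j}(Q\setminus Y_i)=-s_{\ell_j}(Q\setminus Y_j)=-1 .$$
So $Y_i$ is good, and the claim is proved.

Let $Y$ be as in the claim, and put $S=Q\setminus Y$. Let $X_S$ be the set of odd $\chi\in\wh U$ with $\chi(p)=1$ and $\chi|_{U_Q}=\eps_S$ which ramify at every prime of $\Sigma\setminus Q$. It is nonempty by Lemmas \ref{extend} and \ref{key}, and its members satisfy $\chi(h_T)=-1$. It remains to show that $X_S$ meets $X(\theta)$. If all primes in $Y$ are tied, this follows from \eqref{tiedvalue}.

Otherwise let $\ell$ be the untied prime in $Y$, and suppose that $\chi(\ell)=1$ for all $\chi\in X_S$. Let $z\in U$ be congruent to $\ell$ modulo $M^\flat$ and to $1$ modulo $M/M^\flat$. Then $\chi(z)=\eps_S(\ell)$ is constant on $X_S$. An extension in $X_S$ of the character in Lemma \ref{key}(3) stays in $X_S$ after multiplication by any character of $(\BZ/m)^\times/C$. Hence $z$ lies in $C$ modulo $m$, that is, $z=\pm p^jt$ with $t\in V$. By Lemma \ref{extend}, $\xi(t)$ is constant on $\Xi_S$. So $t\in U_Q\gen q$ by Lemma \ref{key}(2). This says that $\ell$ is tied, a contradiction.
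\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In all three cases $q$ is a square in $U$. So $\theta$ is not exceptional, and $2,3\notin\Sigma'$. The groups of squares $U_\ell^2$, for $\ell\in Q$, are therefore nontrivial. Their direct product lies in the cyclic group $\gen q$, so their orders are pairwise coprime divisors of $n$.

In case (1) we get $|Q|\le1$. The members of $\CT(\theta)$ have even cardinality, so $\CT(\theta)=\{\emptyset\}$.

In case (2) we need only exclude $Q=\{\ell,\ell'\}\in\CT(\theta)$. Here each prime factor of $n$ divides $|U_\ell^2|\,|U_{\ell'}^2|$. So all elements of prime order in $\gen q$ lie in $U_Q$, and \eqref{star} holds. Thus the conclusion of Theorem \ref{legendre} applies. Since $n$ is odd, $\ell\equiv\ell'\equiv3\pmod4$. Since $f$ is odd, $p$ is a square modulo both primes. Neither $\{\ell\}$ nor $\{\ell'\}$ can be admissible, and this gives $\eps_\ell(\ell')=\eps_{\ell'}(\ell)=1$, contrary to quadratic reciprocity.

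In case (3), let $T\in\CT(\theta)$ be nonempty. If $\ell$ is untied, then $Q$ and $Q\setminus\{\ell\}$ are admissible, so $\ell\notin T$. Thus $T$ contains two tied primes. Each is congruent to some $\pm p^j$ modulo $m$ and is not a power of $p$, so it is at least $m-p^{f-1}\ge q/2-1$. Hence $n\ge((q-4)/4)^2$, a contradiction.
\end{proof}

\subsection{$n\times1$ counterexamples in odd rank}

In the following situation all three primes are tied, and the only admissible sets are $\emptyset$ and $Q$. We verify the coincidence directly, which also shows that the signs are $+1$.

\begin{prop}\label{triangle}
Let $q=p\ge5$, and let $\ell_i$, $i\in\BZ/3$, be distinct primes such that
\begin{enumerate}
\item $\ell_i\equiv3\pmod4$, $\ell_i\equiv-1\pmod{p-1}$ and $\ell_i\equiv\pm1\pmod p$;
\item $p$ has order $n_i=(\ell_i-1)/2$ modulo $\ell_i$, and the $n_i$ are pairwise coprime;
\item $\ell_i$ is a square modulo $\ell_{i+1}$.
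\end{enumerate}
Put $n=n_1n_2n_3$, and let $\theta$ have order $\ell_1\ell_2\ell_3$. Then the four representations $\pi_{\theta^{h_T}}$ with $|T|$ even are pairwise non-isomorphic, have trivial central character, and have equal $n\times1$ gamma factors.
\end{prop}

\begin{proof}
By (2), $\gen p=\prod_iU_{\ell_i}^2$. So $\theta$ is regular, the $\ell_i$ are its genus primes, and the four representations are distinct. The order of $\theta$ is prime to $p-1$, so their central characters are trivial. Write $\theta=\theta_a$ with $a=a_1+a_2+a_3$, where $a_i$ has order $\ell_i$. We may take $h_i=h_{\ell_i}$ to be $-1\in U_{\ell_i}$.

Fix $k\in K$, corresponding to $\eta$, and put $x=a_2+a_3+k$ and $y=a_3+k$. By (1), (3) and quadratic reciprocity,
$$\ell_1x\in-\gen p h_2x,\qquad \ell_2y\in-\gen p h_3y,\qquad \ell_3k=-k .$$
Write $\doteq$ for equality up to a positive real factor. Then \eqref{HD} and \eqref{basic} give
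\begin{align*}
\bigl(g(a+k)g(h_1a+k)\bigr)^{n_1}&\doteq\eta(-\ell_1)\bigl(g(x)g(h_2x)\bigr)^{-1},\\
\bigl(g(x)g(h_2x)\bigr)^{n_2}&\doteq\eta(-\ell_2)\bigl(g(y)g(h_3y)\bigr)^{-1},\\
\bigl(g(y)g(h_3y)\bigr)^{n_3}&\doteq\eta(\ell_3)\,g(-k)/g(k).
\end{align*}
Here we used that $\eta(\ell_i)=\pm1$ and that $n$ is odd. Consequently
$$\bigl(g(a+k)g(h_1a+k)\bigr)^n\doteq\eta(\ell_1\ell_2\ell_3)\,g(-k)/g(k).$$
The right side is invariant under cyclic permutation of the indices. So the ratio $g(h_ia+k)/g(h_ja+k)$, which has absolute value one, is an $n$-th root of unity. By Lemma \ref{sign} it is $\pm1$, hence it is $1$. Replacing $a$ by $h_ja$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
For $p=5$ take $(\ell_1,\ell_2,\ell_3)=(11,19,59)$. The orders of $5$ modulo these primes are $5$, $9$ and $29$, so $n=1305$. Condition (3) holds because
$$11\equiv7^2\pmod{19},\qquad19\equiv14^2\pmod{59},\qquad59\equiv2^2\pmod{11}.$$

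For general $p$ we use a case of Lenstra's theorem (\cite{Le}; see also \cite{Mor}), which assumes the Riemann hypothesis for Dedekind zeta functions. If $4p\mid F$, $\gcd(u,F)=1$ and $u\equiv-1\pmod{4p}$, then $-p$ is a primitive root modulo infinitely many primes $\ell\equiv u\pmod F$. Modulo such a prime, $p$ has order $(\ell-1)/2$. Put $F_0=4p(p-1)$, and choose such primes successively with
\begin{gather*}
\ell_1\equiv-1\pmod{F_0},\qquad \ell_2\equiv-1\pmod{F_0n_1\ell_1},\\
\ell_3\equiv-1\pmod{F_0n_1n_2\ell_2},\qquad\ell_3\equiv4\pmod{\ell_1}.
\end{gather*}
The last two congruences are compatible because $\ell_1\nmid n_2$. By quadratic reciprocity Proposition \ref{triangle} applies, and $\ell_1$ can be arbitrarily large.
\end{proof}

\subsection{Exceptional characters}

\begin{prop}\label{count}
At most $2^{12}n^9q^{n/2+1}$ cuspidal representations of $\GL_n(\BF_q)$ come from exceptional characters.
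\end{prop}

\begin{proof}
Let $\theta_a$ be exceptional, so that $n$ is even. Write $a=a'+a''$, where $a''$ is the sum of the components at the thin primes. Modulo the odd part of the order of $a'$, the order of $q$ is odd. So the order of $a'$ divides the least common multiple of $q^{n/n_2}-1$ and $(q^n-1)_2$, which is at most $nq^{n/2+1}$.

For thin $\ell$, the groups $U_\ell^4$ have pairwise coprime orders dividing $n$, and they are nontrivial for $\ell>5$. So there are at most $2+\log_2n$ thin primes, and the order $N$ of $a''$ satisfies $\varphi(N)\le16n^3$. As $N$ is odd, $N\le\varphi(N)^2$. This leaves at most $2^{12}n^9$ choices for $a''$. Finally, each representation corresponds to $n$ characters.
\end{proof}

Being exceptional depends only on $q$ and $M$. So Theorem \ref{main} shows that an exceptional and a non-exceptional representation never share both their central character and their gamma factors. Within the exceptional family there are coincidences which are not Galois conjugations.

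\begin{exmp}\label{ex31}
Let $q=11$, $n=30$ and $a=1/31$. Since $11$ is a primitive root modulo $31$ and $31k=k$ for $k\in K$, relation \eqref{HD} gives $g(a+k)=\zeta q^{15}$ with $\zeta^{30}=1$. Let $g_1=-\sum_{z\in\BF_{11}^\times}\eta^{-1}(z)\psi(z)$. The Hasse--Davenport lifting relation \cite[\S11.5]{BEW} gives $g(k)=g_1^{30}$. Modulo a prime above $31$ we have
$$g(a+k)\equiv g(k),\qquad g_1^{31}\equiv\eta(31)g_1,\qquad q^{15}\equiv-1 .$$
Hence $g(a+k)=-\eta(31)q^{15}$. As $31$ is a square modulo $11$, this is unchanged when $a$ is replaced by $a+1/2$. So characters of orders $31$ and $62$ give two cuspidal representations of $\GL_{30}(\BF_{11})$ with trivial central character and equal $n\times1$ gamma factors.
\end{exmp}

\subsection{Level zero supercuspidal representations}

Let $\mathcal F$ be a $p$-adic field with residue field $\BF_q$. Let $\psi_{\mathcal F}$ be an additive character of $\mathcal F$ whose restriction to the ring of integers is the inflation of $\psi$.

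\begin{thm}
Assume \eqref{H}. Let $\Pi$ and $\Pi'$ be unitarizable level zero supercuspidal representations of $\GL_n(\mathcal F)$, built from the cuspidal representations $\pi_\theta$ and $\pi'$ of $\GL_n(\BF_q)$, with $\theta$ not exceptional. Suppose that
$$\Gamma(s,\Pi\times\nu,\psi_{\mathcal F})=\Gamma(s,\Pi'\times\nu,\psi_{\mathcal F})$$
for all characters $\nu$ of $\mathcal F^\times$. Then $\pi'\cong\pi_{\theta^{h_T}}$ for some $T\in\CT(\theta)$. If $\pi_\theta\in\Omega$, and in particular in each case of Corollary \ref{cor}, then $\Pi\cong\Pi'$.
\end{thm}

\begin{proof}
By \cite[Corollary 2.7]{JNS}, the equality of these gamma factors implies that $\Pi$ and $\Pi'$ have the same central character. Let $\nu$ be a unitary tame character inducing $\eta$ on $\BF_q^\times$. By \cite[Theorem 3.11]{NZ},
$$\Gamma(s,\Pi\times\nu,\psi_{\mathcal F})=\eta(-1)^{n-1}q^{(n-2)/2}\gamma(\pi_\theta\times\eta,\psi),$$
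and likewise for $\Pi'$. So Theorem \ref{main} applies. A level zero supercuspidal representation is determined by its central character and the underlying cuspidal representation of $\GL_n(\BF_q)$, which gives the last assertion.
\end{proof}

\end{document}
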